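\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\kk}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}

\title[Syzygy transformations without Calabi--Yau duality]
{Syzygy Transformations of Cluster Characters without Calabi--Yau Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

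\begin{abstract}
We give a short proof of Fei's theorem that syzygy and cosyzygy act on all
cluster characters of a Frobenius category through inverse field
automorphisms. The proof consists of one pullback--pushout diagram and one
induction, both inside the exact category. The stable category is never
formed, and the 2-Calabi--Yau hypothesis is not needed. The same induction
gives the suspension formula in triangulated categories.
\end{abstract}
\maketitle

\section*{Introduction}

We simplify the proof of a theorem of Fei on \emph{syzygies} and
\emph{cluster characters}. Consider a \emph{Frobenius category} $\E$, a
\emph{cluster-tilting object} $T$, and a cluster character $\CC$ that
satisfies the \emph{full multiplication formula}. Each object $M$ sits in
conflations
\[ 0\to\Omega M\to P_M\to M\to0,\qquad 0\to M\to I_M\to\Omega^{-1}M\to0 \]
whose middle terms are projective-injective. Suppose that $\E$ is stably
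2-Calabi--Yau and that $\CC(\Omega T)\ne0$. Fei \cite[Theorem~1.1]{Fei26}
shows that the rules
\[ \CC(M)\longmapsto\frac{\CC(\Omega M)}{\CC(P_M)},\qquad
   \CC(M)\longmapsto\frac{\CC(\Omega^{-1}M)}{\CC(I_M)}, \]
imposed for all $M$ at once, define inverse automorphisms of the field of
rational functions and of the \emph{localized character algebra}.
Theorem~\ref{thm:main} below has the same conclusion and omits the
Calabi--Yau hypothesis.

As in \cite{Fei26}, the multiplication formula is an assumption on $\CC$.
For the standard characters it is due to Geiss--Leclerc--Schr\"oer
\cite[Theorem~1]{GLS07} and Palu \cite[Theorems~1.1 and~4.1]{Pal12}.
Before Fei's work, the syzygy formula had been proved for unipotent cells
\cite[Theorem~6]{GLS12}, for Grassmannians
\cite[Proposition~9.14]{JKS24}, and for reachable rigid objects of
positroid categories \cite[Theorem~5.27]{Pre}.

\subsection*{Comparison with the earlier proof}
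The only earlier proof of the general theorem known to us is Fei's. We keep
its plan, which is to induct by means of the multiplication formula and to
carry extensions through $\Omega$. Inductions of this kind go back to
Assem--Dupont--Schiffler \cite[Theorem~6.13]{ADS14} and
Keller--Plamondon--Qin \cite[Theorem~4.1]{KPQ}, and Pressland carried
exchange sequences through $\Omega$ in \cite[proof of Theorem~5.27]{Pre}.
Fei realizes the plan in three steps. We remove the main tool of each.

The first step is a uniqueness lemma \cite[Lemma~1.3]{Fei26}. It inducts on
$\dim\Ext^1(T,M)$, using triangles in the stable category, and it needs the
Calabi--Yau pairing for one of the two families of extensions. The
induction in \cite{KPQ} treats the two families by dual exact sequences, as
we do, but then uses Calabi--Yau duality to compare the results. We induct
on the sum
\[ e(T,M)=\dim\Ext^1(T,M)+\dim\Ext^1(M,T). \]
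This number drops in both families for the sole reason that $T$ is rigid.

The second step shows that the transformed characters again satisfy the
multiplication formula \cite[Lemma~1.7]{Fei26}. It depends on identifying
the horseshoe construction, up to sign, with the action of inverse
suspension on the stable category. We present $\Ext^1(M,N)$ and
$\Ext^1(\Omega M,\Omega N)$ as the same quotient of $\Hom(\Omega M,N)$. The
two middle terms are then the pushout and the pullback along a single
morphism, so no such identification has to be checked. The inductive step
becomes the integral of one pointwise identity.

The third step obtains birationality from a count of transcendence degrees
\cite[Section~1.3]{Fei26}. Our hypotheses are self-dual, and we obtain the
inverse by reading the same argument in $\E^{\mathrm{op}}$.

\subsection*{Organization}
Section~\ref{sec:main} opens with the hypotheses and the theorem. The
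diagram is in Section~\ref{sec:diagram}, the induction in
Section~\ref{sec:induction}, and the inverse in Section~\ref{sec:inverse}.
Section~\ref{sec:suspension}, which the main theorem does not use, treats
triangulated categories.

\section{Syzygy and cosyzygy in the exact category}\label{sec:main}

Throughout, $\E$ is a $\kk$-linear Krull--Schmidt Frobenius exact category
in which all spaces $\Ext^1(M,N)$ have finite dimension. Its Hom spaces may
be infinite-dimensional. Put
\[ e(M,N)=\dim\Ext^1(M,N)+\dim\Ext^1(N,M). \]
Let $T=T_1\oplus\cdots\oplus T_n$ be a sum of pairwise nonisomorphic
indecomposables such that
\begin{equation}\label{eq:tilting}
e(T,M)=0\quad\Longleftrightarrow\quad M\in\add T.
\end{equation}
Every basic cluster-tilting object has this property. Let $\mathsf F$ be the
set of indices $f$ for which $T_f$ is projective-injective. By
\eqref{eq:tilting}, every projective-injective object is a sum of copies of
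these $T_f$.

Write $R=\kk[x_1^{\pm1},\ldots,x_n^{\pm1}]$ and $K=\kk(x_1,\ldots,x_n)$.
The \emph{cluster character} $\CC$ is a function from isomorphism classes of
objects to $R$ such that
\begin{equation}\label{eq:character}
\CC(0)=1,\qquad \CC(M\oplus N)=\CC(M)\CC(N),\qquad \CC(T_i)=x_i,
\end{equation}
and such that the \emph{full multiplication formula}
\begin{equation}\label{eq:full}
\dim\Ext^1(M,N)\,\CC(M)\CC(N)
=\int_{\PP\Ext^1(M,N)}\CC(E_\eps)\,d\chi_c
+\int_{\PP\Ext^1(N,M)}\CC(E_\eps)\,d\chi_c
\end{equation}
holds for all $M,N$. Here $E_\eps$ is the middle term of the extension
$\eps$; up to isomorphism it depends only on the line $\kk\eps$. The
assumption includes that each integrand $h$ takes finitely many values and
has constructible fibres. Its integral is $\sum_v\chi_c(h^{-1}(v))\,v$,
where $\chi_c$ is the Euler characteristic with compact support. Since
$\chi_c$ is additive, integration commutes with applying a ring homomorphism
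to the values. The \emph{localized character algebra}
$\mathscr A_\CC\subseteq R$ is the $\kk$-algebra generated by all $\CC(M)$
and by the $x_f^{-1}$ with $f\in\mathsf F$.

Given conflations $0\to\Omega M\to P_M\to M\to0$ and
$0\to M\to I_M\to\Omega^{-1}M\to0$ with $P_M$ and $I_M$
projective-injective, set
\[ \CC^-(M)=\frac{\CC(\Omega M)}{\CC(P_M)},\qquad
   \CC^+(M)=\frac{\CC(\Omega^{-1}M)}{\CC(I_M)}. \]
The denominators are monomials in the $x_f$, so both ratios lie in
$\mathscr A_\CC$. As in \cite{Fei26}, Schanuel's lemma shows that any such
conflations give the same ratios. Indeed, if $P\to M$ and $P'\to M$ are
deflations from projectives, with kernels $L$ and $L'$, then their pullback
is isomorphic both to $L\oplus P'$ and to $L'\oplus P$; the case of $\CC^+$
is dual. Using direct sums of conflations, we see that $\CC^\pm$ are
multiplicative. Using identity maps, we see that $\CC^\pm(P)=\CC(P)^{-1}$
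when $P$ is projective-injective.

\begin{theorem}[Syzygy and cosyzygy transformations]\label{thm:main}
Suppose that $\CC(\Omega T_i)\ne0$ for $1\le i\le n$. There are unique
$\kk$-automorphisms $\mathsf t_-,\mathsf t_+$ of $K$ with
$\mathsf t_\pm(x_i)=\CC^\pm(T_i)$ for all $i$. They are inverse to each
other, and
\[ \mathsf t_-\bigl(\CC(M)\bigr)=\frac{\CC(\Omega M)}{\CC(P_M)},\qquad
   \mathsf t_+\bigl(\CC(M)\bigr)=\frac{\CC(\Omega^{-1}M)}{\CC(I_M)}
   \qquad(M\in\E). \]
They induce inverse automorphisms of $\mathscr A_\CC$, and
$\mathsf t_\pm(x_f)=x_f^{-1}$ for $f\in\mathsf F$.
\end{theorem}

When $\E$ is stably 2-Calabi--Yau, this is \cite[Theorem~1.1]{Fei26}.

Besides the long exact sequences of $\Hom$ and $\Ext^1$, we use two basic
facts about exact categories \cite[Propositions~2.9 and~2.12]{Buh10}. A
direct sum of conflations is a conflation. If $D$ is the pushout of an
inflation $A\to B$ along a morphism $A\to C$, then the pushout square is
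also a pullback, and $B\oplus C\to D$ is a deflation.

\subsection{Syzygies of extensions}\label{sec:diagram}

\begin{lemma}\label{lem:diagram}
Fix conflations $0\to\Omega M\xrightarrow{\iota}P_M\to M\to0$ and
$0\to\Omega N\to P_N\xrightarrow{\pi}N\to0$ as above. There is a linear
isomorphism $s:\Ext^1(M,N)\to\Ext^1(\Omega M,\Omega N)$ such that, for every
$\eps$, there is a conflation
\[ 0\longrightarrow E_{s\eps}\longrightarrow P_M\oplus P_N
   \longrightarrow E_\eps\longrightarrow0. \]
\end{lemma}

\begin{proof}
For $g:\Omega M\to N$, pull back $\pi$ and push out $\iota$ along $g$:
\[
\begin{tikzcd}[column sep=large]
L_g\arrow[r]\arrow[d]&\Omega M\arrow[r,"\iota"]\arrow[d,"g"]&P_M\arrow[d]\\
P_N\arrow[r,"\pi"]&N\arrow[r]&Q_g.
\end{tikzcd}
\]
Then $Q_g=E_{\alpha(g)}$ and $L_g=E_{\beta(g)}$, where $\alpha$ and $\beta$
are the connecting maps in the exact sequences
\[
\begin{aligned}
\Hom(P_M,N)&\xrightarrow{\ \iota^*\ }\Hom(\Omega M,N)
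  \xrightarrow{\ \alpha\ }\Ext^1(M,N)\longrightarrow0,\\
\Hom(\Omega M,P_N)&\xrightarrow{\ \pi_*\ }\Hom(\Omega M,N)
  \xrightarrow{\ \beta\ }\Ext^1(\Omega M,\Omega N)\longrightarrow0.
\end{aligned}
\]
These end in zero because $P_M$ is projective and $P_N$ is injective. For the
same reasons, every map $P_M\to N$ lifts through $\pi$, and every map
$\Omega M\to P_N$ extends along $\iota$. Hence
\[ \ker\alpha=\{\pi u\iota:u\in\Hom(P_M,P_N)\}=\ker\beta, \]
and $s(\alpha(g))=\beta(g)$ defines a linear isomorphism.

The conflation comes from the standard gluing of the two squares
\cite[Corollary~2.14]{Buh10}. Both are pullbacks, so the outer rectangle is
a pullback. Thus $L_g$ is the kernel of
$P_M\oplus P_N\to P_M\oplus N\to Q_g$, which is a composite of two
deflations.
\end{proof}

\subsection{Induction on extensions in both directions}\label{sec:induction}

Let $\X(M,N)=\PP\Ext^1(M,N)\sqcup\PP\Ext^1(N,M)$. Adding the formulas
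\eqref{eq:full} for $(M,N)$ and $(N,M)$ gives
\begin{equation}\label{eq:symmetric}
e(M,N)\,\CC(M)\CC(N)=2\int_{\X(M,N)}\CC(E_\eps)\,d\chi_c.
\end{equation}
This is the only form in which we use the multiplication formula.

\begin{proposition}\label{prop:transport}
Suppose that all $\CC^-(T_i)$ are nonzero, and let $\phi_-:R\to K$ be the
$\kk$-algebra homomorphism with $\phi_-(x_i)=\CC^-(T_i)$. Then, for every
$M\in\E$,
\begin{equation}\label{eq:minus}
\phi_-\bigl(\CC(M)\bigr)=\CC^-(M),\qquad
\phi_-\bigl(\CC^+(M)\bigr)=\CC(M).
\end{equation}
\end{proposition}

\begin{proof}
We prove the first identity by induction on $e=e(T,M)$. It holds on $\add T$
because both sides are multiplicative. By \eqref{eq:tilting}, this is the
case $e=0$.

Let $e>0$ and $[\eps]\in\X(T,M)$. The end terms of $\eps$ are $T$ and $M$,
in some order, and $\Ext^1(T,T)=0$. The long exact sequences therefore give
\[ \dim\Ext^1(T,E_\eps)\le\dim\Ext^1(T,M),\qquad
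   \dim\Ext^1(E_\eps,T)\le\dim\Ext^1(M,T). \]
If $\eps\in\Ext^1(T,M)$, the first inequality is strict, since $1_T$ maps to
$\eps\ne0$ in the exact sequence
\[ \Hom(T,T)\longrightarrow\Ext^1(T,M)\longrightarrow\Ext^1(T,E_\eps)
   \longrightarrow0. \]
Dually, if $\eps\in\Ext^1(M,T)$, the second is strict. In either case
$e(T,E_\eps)<e$.

Lemma~\ref{lem:diagram}, applied to $(T,M)$ and $(M,T)$, shows that
$e(\Omega T,\Omega M)=e$ and gives an isomorphism of varieties
$s:\X(T,M)\to\X(\Omega T,\Omega M)$. By the induction hypothesis and the
conflation in that lemma,
\[ \phi_-\bigl(\CC(E_\eps)\bigr)=\CC^-(E_\eps)
   =\frac{\CC(E_{s\eps})}{\CC(P_T)\CC(P_M)}. \]
Integrate this identity over $\X(T,M)$. Formula \eqref{eq:symmetric}, used
for $(T,M)$ on the left and for $(\Omega T,\Omega M)$ on the right, yields
\[ e\,\phi_-\bigl(\CC(T)\bigr)\,\phi_-\bigl(\CC(M)\bigr)
   =e\,\CC^-(T)\,\CC^-(M). \]
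Since $\phi_-(\CC(T))=\CC^-(T)\ne0$, the first identity follows.

For the second, note that $M$ is a syzygy of $\Omega^{-1}M$, with middle term
$I_M$. Hence
\[ \phi_-\bigl(\CC^+(M)\bigr)=\frac{\CC^-(\Omega^{-1}M)}{\CC^-(I_M)}
   =\frac{\CC(M)/\CC(I_M)}{1/\CC(I_M)}=\CC(M).\qedhere \]
\end{proof}

\subsection{The inverse from the opposite category}\label{sec:inverse}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:transport} applies and gives
$\phi_-(\CC^+(T_i))=x_i$, so all $\CC^+(T_i)$ are nonzero. Passing to
$\E^{\mathrm{op}}$ leaves \eqref{eq:tilting}, \eqref{eq:character} and
\eqref{eq:symmetric} unchanged, and it exchanges $\CC^-$ with $\CC^+$. The
proposition therefore also gives a $\kk$-algebra homomorphism
$\phi_+:R\to K$ with
\begin{equation}\label{eq:plus}
\phi_+\bigl(\CC(M)\bigr)=\CC^+(M),\qquad
\phi_+\bigl(\CC^-(M)\bigr)=\CC(M).
\end{equation}
For $f\in\mathsf F$ we have $\phi_\pm(x_f)=\CC^\pm(T_f)=x_f^{-1}$. Thus
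$\phi_-$ and $\phi_+$ send the generators of $\mathscr A_\CC$ into
$\mathscr A_\CC$. By \eqref{eq:minus} and \eqref{eq:plus}, both composites
fix these generators, so the two maps restrict to inverse automorphisms of
$\mathscr A_\CC$. This algebra contains every $x_i$, so its field of
fractions is $K$. The restrictions therefore extend to inverse automorphisms
$\mathsf t_\pm$ of $K$, which have all the stated properties. They are unique
because the $x_i$ generate $K$.
\end{proof}

\begin{remark}
The nonvanishing hypothesis is necessary for the conclusion, since an
automorphism cannot send $x_i$ to zero. We do not claim that omitting the
Calabi--Yau hypothesis produces new examples, as the proofs of
\eqref{eq:full} cited above rely on that duality. Our proof shows that the
duality has no further role once \eqref{eq:full} is given.
\end{remark}

\subsection{Suspension}\label{sec:suspension}

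Let $\mathcal T$ be a Hom-finite, Krull--Schmidt, $\kk$-linear triangulated
category. We read $\Ext^1(M,N)$ as $\mathcal T(M,\Sigma N)$ and define
$E_\eps$ by a triangle $N\to E_\eps\to M\xrightarrow{\eps}\Sigma N$. The
coefficients of $R$ may now lie in any field of characteristic zero.

\begin{theorem}[Suspension]\label{thm:suspension}
Suppose that $T$ and $\CC$ satisfy \eqref{eq:tilting}--\eqref{eq:full} in
$\mathcal T$. Let $\phi,\psi$ be ring homomorphisms from $R$ to a field, with
$\phi(x_i)=\psi(\CC(\Sigma T_i))$ for all $i$. Then
$\phi(\CC(M))=\psi(\CC(\Sigma M))$ for every $M\in\mathcal T$.
\end{theorem}

\begin{proof}
In place of Lemma~\ref{lem:diagram}, use the linear isomorphism
$s\eps=-\Sigma\eps$, for which $E_{s\eps}\simeq\Sigma E_\eps$. Induct on
$e=e(T,M)$. The case $e=0$ and the inequality $e(T,E_\eps)<e$ are proved as
in Proposition~\ref{prop:transport}, where they used only multiplicativity
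and long exact sequences. For $e>0$, the induction hypothesis gives
$\phi(\CC(E_\eps))=\psi(\CC(E_{s\eps}))$ on $\X(T,M)$. Integrating, we get
\[ e\,\phi\bigl(\CC(T)\bigr)\,\phi\bigl(\CC(M)\bigr)
   =e\,\psi\bigl(\CC(\Sigma T)\bigr)\,\psi\bigl(\CC(\Sigma M)\bigr). \]
The factor $e\,\phi(\CC(T))=e\,\psi(\CC(\Sigma T))$ is the image of a unit of
$R$, so it cancels.
\end{proof}

Taking $T=\Sigma U$ for a cluster-tilting object $U$, and taking $\psi$ to be
evaluation at a point, we recover \cite[Theorem~1.5]{Fei26}.

\end{document}
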